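\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Short Proof of the Streaming Lower Bound\\ for Large Approximation Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a vector that is updated by insertions and deletions and whose coordinates stay bounded by $M$. Li, Lin, Woodruff and Zhang showed that estimating its $\ell_p$ norm within a factor $M^{1/6-\eps}$ takes $\Omega(\log M)$ bits, even when randomness is free. Their theorem extends to $M$-estimators, to bounded deletions and to random order. Its proof invokes the coin problem lower bound of Braverman, Garg and Zamir.

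We give a short proof from first principles. It rests on one inequality: if a program with $w$ states reads $m$ independent, centered increments in $[-1,1]$, then the conditional mean of their sum, given the final state, has expected absolute value at most $(4wm)^{1/3}$. We prove this with Jensen's inequality, a summation by parts and Cauchy--Schwarz, adapting an argument for the overhang of a stack of blocks. The proof also gives the explicit bound $\log_2 M-4\log_2\alpha-O(1)$ for an $\alpha$-approximation, which raises the exponent $1/6$ to $1/4$.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a sequence of updates to a vector $x$ and must estimate a statistic of $x$ from a small summary. For $0<p\le 2$, a constant-factor estimate of $\norm{x}_p$ can be kept in $O(\log n)$ bits when the coordinate bound $M$ and the stream length are polynomial in the dimension $n$~\cite{KNW10a}. Li, Lin, Woodruff and Zhang~\cite{LLWZ22} asked how much memory a far coarser estimate saves. Their leading result is that it saves at most a constant factor: an $M^{1/6-\eps}$-approximation still needs $\Omega(\log M)$ bits.

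Their proof feeds coin flips into one coordinate of $x$. An estimate of that coordinate tells a fair coin from a slightly biased one. The reduction is short, and the difficulty lies in the theorem that it quotes. Braverman, Garg and Zamir~\cite{BGZ21} proved that detecting a bias of $m^{-1/3-\eps}$ from $m$ flips takes $m^{\Omega(\eps)}$ states. To do so they developed a combinatorial analysis of how success probabilities progress through a branching program. This leaves a natural question.

\begin{center}
\emph{Does the lower bound have a short proof that quotes no other lower bound?}
\end{center}

We know of no earlier proof that avoids~\cite{BGZ21}. The information-theoretic bounds of~\cite{BGW20,BGL+24} concern the majority of fair coins, and their applications to counting are for constant-factor approximation. A recent and simpler two-player argument for the majority problem gives $\Omega(\log\log m)$ bits~\cite{DS26}.

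\subsection{Our Results}

We prove the lower bound of~\cite{LLWZ22} in all three of its forms: turnstile, bounded deletion and random order (Theorems 3.7, 3.12 and 3.13 there). Only textbook inequalities are used. The algorithm may consult an unlimited random tape and a clock, and the hard streams consist of $\pm1$ updates to one coordinate. Table~\ref{tab:results} compares the bounds. Its last row shows that the theorem quoted from~\cite{BGZ21} is reproved along the way.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
Problem & Earlier bound (bits) & Bound proved here (bits)\\
\hline
$O(M^{(1/6-\eps)\gamma})$-approximation, $\le M$ updates & $\Omega(\log M)$ \cite{LLWZ22} & $3\eps\log M-O(1)$\\
$O(M^{(1/4-\eps)\gamma})$-approximation, $\le M^2$ updates & not stated in \cite{LLWZ22} & $4\eps\log M-O(1)$\\
Coin problem, $m$ flips, bias $m^{-1/3-\eps}$ & $\Omega(\eps\log m)$ \cite{BGZ21} & $3\eps\log m-O(1)$\\
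\hline
\end{tabular}
\caption{Space lower bounds. The first two rows concern an $M$-estimator with parameter $\gamma$ and hold in all three models. The function $\norm{x}_p^p$ has $\gamma=p$.}
\label{tab:results}
\end{table}

The paper~\cite{LLWZ22} contains several independent results, and we regard this first one as its main theorem. Its section on distinct elements also calls one result its main theorem (Theorem 6.3), so Appendix~\ref{sec:l0} gives a brief proof of that bound by standard methods. We do not treat the remaining results.

\subsection{Our Techniques}

Let $Y_t$ be the conditional mean of the centered running sum, given the memory state at time $t$. The sensitivity of the output to the bias of the coin is $O(\E|Y_m|)$. To bound this quantity we follow the convex function $z\mapsto\E|Y_t-z|$. With $w$ states, its graph has at most $w$ corners. Reading a coin can raise the graph only within distance $1$ of a corner, and forgetting can only lower it. Hence the running maximum of these functions rises at no more than $2wm$ pairs (time, integer point). If it reaches height $L$ at the origin, then the rises sum to at least $L^2$, while their squares sum to at most $2L$. Cauchy--Schwarz gives $L^3\le 4wm$. The running maximum disposes of every possible way of merging states, so the transitions of the program never need to be examined.

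The comparison of a sum with a sum of squares is due to Paterson, Peres, Thorup, Winkler and Zwick~\cite{PPTWZ09}, who used it to show that $n$ blocks can overhang a table by only $O(n^{1/3})$; see also~\cite{FPR17}. Our two sums correspond to their \emph{second moment} and \emph{spread}, and our running maximum does the job of their \emph{splitting} order. The function $\E|Y-z|$ is, up to sign, the classical potential of a distribution~\cite{Cha77}. The conditional mean of the sum given the state is studied in~\cite{BGW20}, and the threshold $1/3$ was discovered in~\cite{BGZ21}. Differentiating in the bias is standard; see~\cite{Agr19} for the link between coin theorems and first-level Fourier coefficients. The hard streams are those of~\cite{LLWZ22} with adjusted parameters. What is new here is the observation that bounded memory forces the situation of the overhang argument, and the short proof that results.

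\section{Preliminaries}

\subparagraph{Notation.} Logarithms are to base $2$, and $a_+=\max\{a,0\}$. For $V:\Z\to\R$, put
\[
TV(z)=\tfrac12\bigl(V(z-1)+V(z+1)\bigr).
\]
The function $V$ is convex if $V\le TV$, or equivalently if its slopes $V(z+1)-V(z)$ are nondecreasing. A $\lambda$-approximation to $F\ge 0$ is a number $Z$ with $F\le Z\le\lambda F$.

\subparagraph{Turnstile streaming model.} A vector $x\in\Z^n$ starts at zero and receives updates $x_i\gets x_i+\Delta$, under the promise that $\norm{x}_\infty\le M$ at all times. A \emph{unit} update has $\Delta=\pm1$. An algorithm makes one pass. It \emph{errs} if the stream keeps the promises of the model and the output is not the required approximation. It must err with probability at most $1/3$.

An algorithm uses $s$ bits if it has at most $2^s$ states between updates. Its transitions and output may depend on the position in the stream and on the whole random tape. Any behavior left undefined on streams that break a promise is filled in arbitrarily, using the same states.

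Fixing the tape yields a \emph{width-$w$ program} with $w=2^s$. On inputs $\xi_1,\dots,\xi_m$, such a program has a constant initial state $S_0$ and states $S_t=f_t(S_{t-1},\xi_t)$, each taking at most $w$ values.

\subparagraph{Kolmogorov's inequality.} For independent, centered random variables $\xi_1,\dots,\xi_m$ and $r>0$,
\[
\Pr\Bigl[\max_{t\le m}|\xi_1+\dots+\xi_t|\ge r\Bigr]\le r^{-2}\sum_{i=1}^m\E\xi_i^2 .
\]

\section{Lower Bound for $M$-Estimators}

We work with the class of functions considered in~\cite{LLWZ22}.

\begin{definition}[$M$-estimator with parameter $\gamma$]
Fix a constant $\gamma>0$. Let $G:\R\to\R_{\ge0}$ be even and vanish exactly at $0$, and suppose that $G(v)/G(u)\ge(v/u)^\gamma$ whenever $v>u>0$. The associated $M$-estimator is $\norm{x}_G=\sum_iG(x_i)$.
\end{definition}

The first lemma limits what a small program can know about a sum.

\begin{lemma}\label{lem:key}
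Let $\xi_1,\dots,\xi_m\in[-1,1]$ be independent with mean zero, and let $S_m$ be the final state of a width-$w$ program that reads them. Then
\[
\E\bigl|\E[\xi_1+\dots+\xi_m\mid S_m]\bigr|\le(4wm)^{1/3}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le m$ and $z\in\Z$, define
\[
Y_t=\E[\xi_1+\dots+\xi_t\mid S_t],\qquad U_t(z)=\E|Y_t-z|,\qquad V_t(z)=\max_{0\le j\le t}U_j(z).
\]
Each $U_t$ is convex and $1$-Lipschitz. It equals $|z|$ for $|z|\ge m$, because $\E Y_t=0$ and $|Y_t|\le m$. Each $V_t$ inherits these three properties, and $V_0(z)=|z|$. Put
\[
L=V_m(0),\qquad d_t=V_{t+1}-V_t\ge0\quad(0\le t<m).
\]
Since $\E|Y_m|\le L$, it suffices to show that $L^3\le4wm$.

\medskip\noindent\emph{There are few rises.}
The state $S_{t+1}$ is a function of $(S_t,\xi_{t+1})$, and $\xi_{t+1}$ is independent of the past. Hence $Y_{t+1}=\E[Y_t+\xi_{t+1}\mid S_{t+1}]$. Jensen's inequality, followed by the convexity bound $|y+\xi|\le\frac{1+\xi}2|y+1|+\frac{1-\xi}2|y-1|$, gives
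\[
U_{t+1}(z)\le\E|Y_t+\xi_{t+1}-z|\le TU_t(z).
\]
If no value of $Y_t$ lies in $(z-1,z+1)$, then $TU_t(z)=U_t(z)$, and so $d_t(z)=0$. As $Y_t$ takes at most $w$ values,
\begin{equation}\label{eq:few}
d_t(z)\ne0\ \text{ for at most $2w$ integers $z$.}
\end{equation}
Also $U_{t+1}\le TU_t\le TV_t$, and $V_t\le TV_t$ by convexity. Thus $V_{t+1}\le TV_t$. In terms of the slopes $a_t(z)=V_t(z+1)-V_t(z)\in[-1,1]$, this says that
\begin{equation}\label{eq:step}
2d_t(z)\le a_t(z)-a_t(z-1).
\end{equation}

\medskip\noindent\emph{Their sum is large.}
The average of $V_m(z)$ and $V_m(-z)$ is at least $L$ by convexity, and at least $|z|$ because $V_m\ge V_0$. Therefore, with $\phi$ the fractional part of $L$,
\begin{equation}\label{eq:sum}
\sum_{t,z}d_t(z)=\sum_z\bigl(V_m(z)-|z|\bigr)\ge\sum_z(L-|z|)_+=L^2+\phi(1-\phi)\ge L^2 .
\end{equation}

\medskip\noindent\emph{The sum of their squares is small.}
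Let $\Phi_t=\sum_z(1-a_t(z)^2)$. Only finitely many terms are nonzero, and $\Phi_0=0$. Summation by parts gives
\begin{align*}
\Phi_{t+1}-\Phi_t&=\sum_z\bigl(d_t(z)-d_t(z+1)\bigr)\bigl(a_t(z)+a_{t+1}(z)\bigr)\\
&=\sum_zd_t(z)\bigl(a_t(z)-a_t(z-1)+a_{t+1}(z)-a_{t+1}(z-1)\bigr)\ \ge\ 2\sum_zd_t(z)^2,
\end{align*}
by \eqref{eq:step} and the convexity of $V_{t+1}$. Sum over $t$ and use $1-a^2\le2(1\pm a)$ to get
\begin{equation}\label{eq:squares}
\sum_{t,z}d_t(z)^2\le\frac{\Phi_m}2\le\sum_{z=-m}^{-1}\bigl(1+a_m(z)\bigr)+\sum_{z=0}^{m-1}\bigl(1-a_m(z)\bigr)=2L .
\end{equation}
The last two sums telescope to $L$ each, since $V_m(\pm m)=m$.

\medskip
By \eqref{eq:few}, at most $2wm$ of the numbers $d_t(z)$ are nonzero. Cauchy--Schwarz, \eqref{eq:sum} and \eqref{eq:squares} now give $L^4\le2wm\cdot2L$.
\end{proof}

It follows that a small program responds slowly to a change of bias.

\begin{lemma}\label{lem:coin}
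Let $X_1,\dots,X_m\in\{\pm1\}$ be independent with $\Pr[X_i=1]=q$. Let $P(q)$ be the probability that a given randomized algorithm with $w$ states accepts this sequence. For $q_0,q_1\in[\frac14,\frac34]$,
\[
|P(q_1)-P(q_0)|\le5(wm)^{1/3}\,|q_1-q_0| .
\]
\end{lemma}

\begin{proof}
By averaging, it suffices to treat a fixed random tape. The output $A\in\{0,1\}$ is then a function of $S_m$. Put $\xi_i=\mathbf 1[X_i=1]-q$. A sequence with $h$ ones has probability $q^h(1-q)^{m-h}$, whose logarithmic derivative is $(h-qm)/(q(1-q))$. Since $\sum_i\xi_i$ has mean zero,
\[
q(1-q)P'(q)=\E\Bigl[A\sum_i\xi_i\Bigr]=\E\Bigl[\bigl(A-\tfrac12\bigr)\,\E\Bigl[\sum_i\xi_i\Bigm|S_m\Bigr]\Bigr].
\]
On $[\frac14,\frac34]$, Lemma~\ref{lem:key} therefore gives $|P'(q)|\le\frac{16}3\cdot\frac12(4wm)^{1/3}\le5(wm)^{1/3}$.
\end{proof}

In particular, for $0<\beta\le\frac14$, telling $q=\frac12-\beta$ from $q=\frac12+\beta$ with probability $2/3$ requires $w\ge1/((30\beta)^3m)$. This is the last row of Table~\ref{tab:results}. We can now prove the main theorem.

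\begin{theorem}\label{thm:main}
Let $\norm{\cdot}_G$ be an $M$-estimator with parameter $\gamma$, and let $\alpha,N\ge1$. Suppose that a randomized algorithm computes an $\alpha^\gamma$-approximation to $\norm{x}_G$ on turnstile streams of at most $N$ unit updates, using $s$ bits besides its random tape. Then
\[
s\ge\log\min\Bigl\{\frac M{\alpha^4},\frac{\sqrt N}{\alpha^3}\Bigr\}-O(1).
\]
In particular, an $O(M^{(1/6-\eps)\gamma})$-approximation requires $3\eps\log M-O(1)$ bits already for $N=M$. An $O(M^{(1/4-\eps)\gamma})$-approximation requires $4\eps\log M-O(1)$ bits for $N=M^2$.
\end{theorem}

\begin{proof}
Fix an integer constant $K\ge0$. The choice $K=0$ suffices here, and Section~\ref{sec:bd} uses a larger one. Put $C=K+3$ and $R=\min\{M/\alpha,\sqrt N\}$. We must show that $2^s=\Omega(R/\alpha^3)$. This is trivial unless $R\ge128C^2\alpha$, which we assume. Set
\[
k=\Bigl\lfloor\frac R{8C}\Bigr\rfloor\ge\frac R{16C},\qquad m=k^2,\qquad r=4k,\qquad\beta=\frac{2C\alpha}k\le\frac14 .
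\]
The stream makes $Kr$ unit insertions to $x_1$. It then adds $X_1,\dots,X_m$ to $x_1$, where the $X_i$ are as in Lemma~\ref{lem:coin} with $q=\frac12$ or $q=\frac12+\beta$. Its length is $4Kk+k^2\le R^2\le N$. The mean of $\sum_iX_i$ is $0$ in the fair case and $2\beta m=C\alpha r$ in the biased case.

Let $\mathcal E$ be the event that every partial sum of the $X_i$ is within $r$ of its mean. By Kolmogorov's inequality, $\mathcal E$ fails with probability at most $m/r^2=1/16$. On $\mathcal E$ we have $|x_1|\le2C\alpha r\le M$ throughout, so the promise holds. Moreover, with $B=(K+1)r$, the final value on $\mathcal E$ satisfies
\[
|x_1|\le B\quad\text{in the fair case},\qquad x_1\ge C\alpha r-r>\alpha B\quad\text{in the biased case}.
\]
A correct estimate $Z$ thus satisfies $Z\le\alpha^\gamma G(B)$ in the first case and $Z\ge G(x_1)>\alpha^\gamma G(B)$ in the second.

Accept when $Z>\alpha^\gamma G(B)$. In each case this test is wrong with probability at most $\frac13+\frac1{16}<\frac25$. The initial insertions only determine the state in which the algorithm starts reading the coins, so Lemma~\ref{lem:coin} gives $\frac15\le5\beta(2^sm)^{1/3}$. Hence
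\[
2^s\ge\frac1{(25\beta)^3m}=\frac k{(50C\alpha)^3}=\Omega(R/\alpha^3).\qedhere
\]
\end{proof}

Taking $G(u)=|u|^p$ and $N=M^2$ gives the statement for norms.

\begin{corollary}
For every $p>0$, an $\alpha$-approximation to $\norm{x}_p$ requires $\log M-4\log\alpha-O(1)$ bits besides the random tape. If $M=n^{\Theta(1)}$ and $\alpha\le M^{1/4-\eps}$ for a constant $\eps>0$, this is $\Omega(\log n)$.
\end{corollary}

\subsection{Lower Bound with Bounded Deletions}\label{sec:bd}

Fix a constant $\theta\in(0,1)$. The bounded deletion model, as defined in~\cite{LLWZ22}, adds the promise that $\norm{x}_2$ is always at least $1-\theta$ times each of its earlier values.

\begin{theorem}
Theorem~\ref{thm:main} holds in the bounded deletion model, with the $O(1)$ terms depending on $\theta$.
\end{theorem}

\begin{proof}
Run the same proof with $K=1+\lceil2/\theta\rceil$. We need only check the new promise on $\mathcal E$. Let $y_t$ be the value of $x_1$ after $t$ coins. During the initial insertions, $x_1$ increases to $y_0$. The coins have nonnegative mean, so for $0\le t\le u\le m$ we have $y_t\ge(K-1)r\ge2r/\theta$ and $y_u\ge y_t-2r\ge(1-\theta)y_t$.
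\end{proof}

\subsection{Lower Bound in Random Order Model}

Here an arbitrary multiset of updates arrives in uniformly random order. The error probability is taken over both the order and the tape.

\begin{theorem}
Theorem~\ref{thm:main} holds in the random order model.
\end{theorem}

\begin{proof}
Take $K=0$. Given the number of ones, the sequence $X_1,\dots,X_m$ is a uniformly random ordering of its multiset. So the algorithm errs with probability at most $1/3$ under either coin, which is all that the proof uses.
\end{proof}

For $N=M$, the case treated in~\cite{LLWZ22}, every ordering keeps $\norm{x}_\infty\le M$. That case therefore does not depend on how orderings that break the promise are counted.

\begin{thebibliography}{PPTWZ09}

\bibitem[Agr19]{Agr19}
R.~Agrawal. Coin theorems and the Fourier expansion. arXiv:1906.03743, 2019.

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J.~Comput. Syst. Sci.} 58, 1999.

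\bibitem[BGL+24]{BGL+24}
M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P. Woodruff and J.~Zhang. A new information complexity measure for multi-pass streaming with applications. arXiv:2403.20283, 2024.

\bibitem[BGW20]{BGW20}
M.~Braverman, S.~Garg and D.~P. Woodruff. The coin problem with applications to data streams. In \emph{FOCS}, 2020.

\bibitem[BGZ21]{BGZ21}
M.~Braverman, S.~Garg and O.~Zamir. Tight space complexity of the coin problem. In \emph{FOCS}, 2021. ECCC TR21-083.

\bibitem[Cha77]{Cha77}
R.~V. Chacon. Potential processes. \emph{Trans. Amer. Math. Soc.} 226, 1977.

\bibitem[DS26]{DS26}
A.~Diddapur and P.~Sawettamalya. The communication complexity of the coin problem. arXiv:2610.16830, 2026.

\bibitem[FM85]{FM85}
P.~Flajolet and G.~N. Martin. Probabilistic counting algorithms for data base applications. \emph{J.~Comput. Syst. Sci.} 31, 1985.

\bibitem[FPR17]{FPR17}
L.~Florescu, Y.~Peres and M.~Z. R\'acz. Optimal control for diffusions on graphs. arXiv:1703.09892, 2017.

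\bibitem[KNW10a]{KNW10a}
D.~M. Kane, J.~Nelson and D.~P. Woodruff. On the exact space complexity of sketching and streaming small norms. In \emph{SODA}, 2010.

\bibitem[KNW10b]{KNW10b}
D.~M. Kane, J.~Nelson and D.~P. Woodruff. An optimal algorithm for the distinct elements problem. In \emph{PODS}, 2010.

\bibitem[LLWZ22]{LLWZ22}
Y.~Li, H.~Lin, D.~P. Woodruff and Y.~Zhang. Streaming algorithms with large approximation factors. arXiv preprint, July 2022.

\bibitem[PPTWZ09]{PPTWZ09}
M.~Paterson, Y.~Peres, M.~Thorup, P.~Winkler and U.~Zwick. Maximum overhang. \emph{Amer. Math. Monthly} 116, 2009. arXiv:0707.0093.

\end{thebibliography}

\appendix
\section{$\ell_0$ Estimation}\label{sec:l0}

Let $\ell_0$ be the number of nonzero coordinates of $x$. The guarantee of~\cite[Theorem 6.3]{LLWZ22} can be met with one counter per sampling level and no buckets. We use the deepest nonempty level, as in~\cite{FM85,AMS99}, with the coarse levels of~\cite{LLWZ22} and the modular fingerprints of~\cite{KNW10b}. As in that theorem, the random tape is free and $n^{1/t}$ is at least a constant. We make no attempt to economize on random bits.

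\begin{theorem}
Let $t\ge1$, $n^{1/t}\ge100$ and $M\ge4$. With $O(t\log\log M)$ bits besides the random tape, one can output $Z$ such that $\ell_0/n^{1/t}\le Z\le n^{1/t}\ell_0$ with probability at least $0.9$.
\end{theorem}

\begin{proof}
Let $b=n^{1/(2t)}\ge10$. Choose $Q$ uniformly among the first $\lceil100\log M\rceil$ primes above $100$. For each $i$, choose $h_i\in[0,1]$ and $u_i\in\Z_Q$ uniformly and independently. For integers $0\le j\le2t$, level $j$ consists of the indices with $h_i\le b^{-j}$, and we maintain
\[
C_j=\sum_{i:\,h_i\le b^{-j}}u_ix_i\bmod Q .
\]
Each counter takes $O(\log\log M)$ bits. Output $Z=b^{J+1/2}$ for the largest $J$ with $C_J\ne0$, or $Z=0$ if there is none. This is correct when $x=0$, so assume $\ell_0\ge1$.

If $Z>b^2\ell_0$, then some $i$ in the support of $x$ has $h_i<b^{-3/2}/\ell_0$. By a union bound, this has probability at most $b^{-3/2}<0.04$.

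For the other direction, let $j\ge0$ be the least integer with $b^{j+1/2}\ge\ell_0/b^2$. Either $j=0$ or $\ell_0b^{-j}>b^{3/2}>31$. In both cases $j\le2t$, and level $j$ misses the support with probability at most $e^{-31}$. Otherwise, fix an index $i$ of the support in that level. Since $x_i$ has at most $\log M$ prime factors, $Q$ divides it with probability at most $0.01$. If $Q$ does not divide $x_i$, then $C_j$ is uniform in $\Z_Q$ and vanishes with probability below $0.01$. Finally, $C_j\ne0$ implies $Z\ge\ell_0/b^2$. The failure probabilities sum to less than $0.1$.
\end{proof}

\end{document}
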